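# The sharp harmonic Riesz–Fejér inequality from two Poisson kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp Riesz–Fejér inequality for the harmonic Hardy spaces $h^p$, $1<p<\infty$. Suitably normalized, $|e^{i\theta}-r|^{-2}$ is the Poisson kernel of the disk as a function of $\theta$, and the Poisson kernel of a half-plane as a function of $r$. This reduces the theorem to Hölder's inequality and the mean value property, with no integral to compute. The proof gives a stronger inequality with the same constant.

## 1. Known results and what is new

Let $\mathbb D$ be the unit disk. The space $h^p$ consists of the complex-valued harmonic functions on $\mathbb D$ whose $L^p$ means on the circles $|z|=\rho<1$ are bounded. We write $f(e^{i\theta})$ for the radial limits of $f$. Throughout,

$$1<p<\infty,\qquad C=\frac1{\cos\frac{\pi}{2p}}.$$

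Fejér and Riesz [4] proved that $\int_{-1}^1|f(r)|^p\,dr\le\frac12\int_0^{2\pi}|f(e^{i\theta})|^p\,d\theta$ for holomorphic $f\in H^p$. The sharp harmonic analogue is

$$\int_{-1}^1|f(re^{is})|^p\,dr\le\frac{C^p}{2}\int_0^{2\pi}|f(e^{i\theta})|^p\,d\theta,\qquad f\in h^p,\quad s\in[0,2\pi].\tag{1}$$

Kayumov, Ponnusamy and Sairam Kaliraj [5] proved (1) for $p\le2$, using inequalities of Kalaj and Lozinski. They also showed that no smaller constant is possible for any $p$.

Melentijević and Božin [7] proved (1) for all $p$ by the Schur test, with test function $\operatorname{Re}(1-z^2)^{-1/p}$. Most of their proof is the estimate of one integral depending on a parameter.

Li, Luo and Xu [6] extended (1) to $\alpha$-harmonic functions in the ball, generalizing a result for hyperbolic harmonic functions that they attribute to Ahmed and Khalfallah [1]. Their proof follows the computation in [7] and also uses hypergeometric functions. The proof in [7] is the simplest earlier proof for all $p$ that I know.

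We prove the following statement, which contains (1) because $|r|^{-1/p}\ge1$.

**Theorem.** *For $1<p<\infty$, $f\in h^p$ and $s\in[0,2\pi]$,*

$$\int_{-1}^1|f(re^{is})|^p\,\frac{dr}{|r|^{1/p}}\le\frac{1}{2\cos^p\frac{\pi}{2p}}\int_0^{2\pi}|f(e^{i\theta})|^p\,d\theta.\tag{2}$$

From [7] we keep the weighted Hölder inequality behind the Schur test and the use of the function $1-z^2$. The corresponding weight $|\sin\theta|^{-1/p}$ also appears in [6].

The new idea is to read the integral over the diameter as half of a Poisson integral in a half-plane. The two estimates needed for Hölder's inequality then become two cases of one elementary lemma, and the main computation of [7] disappears. To my knowledge, the strengthening (2) is also new.

## 2. The proof

The Poisson measure $\omega$ at a point $z_0$ is

$$\frac{1-|z_0|^2}{2\pi|e^{i\theta}-z_0|^2}\,d\theta\quad\text{for the disk},\qquad \frac{|\operatorname{Im}z_0|}{\pi|x-z_0|^2}\,dx\quad\text{for the upper or lower half-plane}.$$

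We use two textbook facts. Poisson measures are preserved by Möbius maps between these domains. Also, every $f\in h^p$ is the Poisson integral of its radial limits [2, Chapter 6].

The following lemma is the classical argument behind Kolmogorov's theorem on conjugate functions (see [3, Chapter 4]).

**Lemma.** *Let $\Omega$ be one of the domains above, and let $\omega$ be its Poisson measure at $z_0\in\Omega$. Let $F$ be a rational function, holomorphic with $\operatorname{Re}F>0$ in $\Omega$, such that $F(z_0)=1$. Then*

$$\int_{\partial\Omega}|F|^{1/p}\,d\omega\le C.$$

*Proof.* By Möbius invariance we may assume that $\Omega=\mathbb D$ and $z_0=0$. Since $|\arg F|<\pi/2$, the principal power satisfies $|F|^{1/p}\le C\operatorname{Re}(F^{1/p})$. The harmonic function $\operatorname{Re}(F^{1/p})$ has mean $1$ on every circle $|z|=\rho<1$. Let $\rho\to1$ and apply Fatou's lemma. ∎

*Proof of the Theorem.* By rotation we may assume that $s=0$. For real $r$ and $\zeta=e^{i\theta}\ne\pm1$, put

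$$P=\frac{|1-r^2|}{2\pi|\zeta-r|^2},\qquad Q=\frac{|1-\zeta^2|}{2\pi|\zeta-r|^2},\qquad W=\frac PQ=\left|\frac{1-r^2}{1-\zeta^2}\right|.$$

**The circle.** Fix $r\in(-1,1)$. Then $P\,d\theta$ is the Poisson measure of $\mathbb D$ at $r$. The function $F(z)=(1-r^2)/(1-z^2)$ has positive real part in $\mathbb D$, and $F(r)=1$. The Lemma gives

$$\int_0^{2\pi}W^{1/p}\,P\,d\theta\le C.\tag{3}$$

**The diameter.** Fix $\zeta$. Since $|1-\zeta^2|=2|\operatorname{Im}\zeta|$, the measure $Q\,dr$ on $\mathbb R$ is the Poisson measure at $\zeta$ of the half-plane containing $\zeta$. In that half-plane,

$$G(z)=\frac{z-1/z}{\zeta-1/\zeta}\qquad\text{satisfies}\qquad G(\zeta)=1,\quad \operatorname{Re}G(z)=\frac{(1+|z|^{-2})\operatorname{Im}z}{2\operatorname{Im}\zeta}>0.$$

The Lemma gives $\int_{\mathbb R}|G|^{1/p}Q\,dr\le C$. The inversion $r\mapsto1/r$ preserves $|G|$. It also preserves $Q\,dr$, because $|\zeta-1/r|=|\zeta-r|/|r|$. Hence exactly half of this integral comes from $(-1,1)$. Since $|G(r)|=W/|r|$, we obtain

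$$\int_{-1}^1W^{1/p}\,Q\,\frac{dr}{|r|^{1/p}}\le\frac C2.\tag{4}$$

**Hölder's inequality.** For $-1<r<1$ we have $f(r)=\int_0^{2\pi}f(\zeta)\,P\,d\theta$. Apply Hölder's inequality for the measure $P\,d\theta$, and then use (3) and $P/W=Q$:

$$
\begin{aligned}
|f(r)|^p&\le\left(\int_0^{2\pi}W^{1/p}P\,d\theta\right)^{p-1}\int_0^{2\pi}|f(\zeta)|^p\,W^{-(p-1)/p}P\,d\theta\\
&\le C^{p-1}\int_0^{2\pi}|f(\zeta)|^p\,W^{1/p}Q\,d\theta .
\end{aligned}
$$

Integrate over $(-1,1)$ against $|r|^{-1/p}\,dr$. Tonelli's theorem and (4) give (2). ∎

## 3. Complements

Nothing in this section is needed for the proof of (1) or (2).

**Comparison with the earlier proof.** Without the factor $|r|^{-1/p}$, inequality (4) is exactly the main estimate of [7]. There it is obtained in four steps:

1. the substitutions $\frac{1+r}{1-r}=y\cot\frac\theta2$ and $y=\tan x$;
2. two differentiations under the integral sign;
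3. a convexity argument reducing the estimate to $\theta=0$ and $\theta=\pi$;
4. an evaluation at these endpoints by the Beta function and Euler's reflection formula.

Here all four steps are replaced by a second use of the lemma that gives (3). The proof also explains the constant. The factor $C^{p-1}$ comes from the disk, the remaining factor $C$ from the half-plane, and $\frac12$ from inversion in the unit circle.

**Equality.** If equality holds in (1), then (2) gives

$$\int_{-1}^1|f(re^{is})|^p\,\bigl(|r|^{-1/p}-1\bigr)\,dr\le0.$$

So $f$ vanishes on the diameter, and both sides of (1) are zero. Thus (1) is strict unless $f\equiv0$.

**Sharpness.** The optimality of the constant is due to [5]. We include a verification for completeness.

For $0<\varepsilon<1$ let $t=(1-\varepsilon)/p$ and $f_\varepsilon(z)=\operatorname{Re}(1-z^2)^{-t}$. The proof of the Lemma, with exponent $1-\varepsilon$ in place of $1/p$, shows that $|1-z^2|^{\varepsilon-1}$ has bounded means on the circles $|z|=\rho<1$. Hence $f_\varepsilon\in h^p$.

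If $\varphi$ is continuous on $[0,b]\times[0,1]$, then $\varepsilon\int_0^b x^{\varepsilon-1}\varphi(x,\varepsilon)\,dx\to\varphi(0,0)$ as $\varepsilon\to0$. Using this, symmetry, and the identity $1-e^{2i\theta}=2\sin\theta\,e^{i(\theta-\pi/2)}$, we get

$$\varepsilon\int_{-1}^1|f_\varepsilon(r)|^p\,dr=2\varepsilon\int_0^1x^{\varepsilon-1}(2-x)^{\varepsilon-1}\,dx\longrightarrow1,$$

$$\varepsilon\int_0^{2\pi}|f_\varepsilon(e^{i\theta})|^p\,d\theta=4\varepsilon\int_0^{\pi/2}(2\sin\theta)^{\varepsilon-1}\cos^p\!\big(t(\tfrac\pi2-\theta)\big)\,d\theta\longrightarrow\frac{2}{C^p}.$$

The ratio tends to $C^p/2$. The constant is therefore best possible in (1), and hence also in (2).

## References

[1] Ahmed and Khalfallah, J. Math. Anal. Appl. **563** (2026), Theorem 1.1, as quoted in [6].

[2] S. Axler, P. Bourdon and W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.

[3] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

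[4] L. Fejér and F. Riesz, *Über einige funktionentheoretische Ungleichungen*, Math. Z. **11** (1921), 305–314.

[5] I. R. Kayumov, S. Ponnusamy and A. Sairam Kaliraj, *Riesz–Fejér inequalities for harmonic functions*, Potential Anal. **52** (2020), 105–113; arXiv:1809.01313.

[6] Q. Li, S. Luo and Z. Xu, *Riesz–Fejér type inequalities for $\alpha$-harmonic functions in the unit ball*, arXiv:2606.14457 (2026).

[7] P. Melentijević and V. Božin, *Sharp Riesz–Fejér inequality for harmonic Hardy spaces*, Potential Anal. **54** (2021), 575–580; arXiv:1911.06429.
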